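\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Div}{\operatorname{div}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

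\title[A short proof of convergence for the Canham--Helfrich flow]{A short proof of global existence and convergence for the Canham--Helfrich flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rupp, Scharrer, and Schlierf proved that the area and volume preserving gradient flow of the Canham--Helfrich energy exists globally and converges if it starts at an embedded sphere or axisymmetric torus below an explicit energy threshold. We give a simpler proof with the same threshold. It rests on one inequality for a single surface, which bounds the maximal curvature by the $L^2$-norm of the constrained gradient. The proof needs no localized energy estimates, parabolic blow-up, varifolds, point removability, or classification of Willmore spheres.
\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy of an immersed closed surface $f\colon\Sigma\to\R^3$ with mean curvature $H=\kappa_1+\kappa_2$ and area measure $\mu$ is
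\[
  \cW(f)\coloneqq\frac14\int_\Sigma H^2\dd\mu .
\]
Below the level $8\pi$, immersions are embedded by the Li--Yau inequality \cite{LY82}, and critical spheres are round by Bryant's classification \cite{Bry84}. Kuwert and Sch\"atzle \cite{KS01,KS02,KS04} showed that the gradient flow of $\cW$ carries every sphere below this level to a round one. They localize energy estimates to bound the lifespan, blow up the flow at a singularity, invert the limit, remove the resulting point singularity, and apply Bryant's theorem. This has become the usual route for constrained flows as well. Here we describe a shorter one.

\subsection{The Canham--Helfrich model}
Following Canham \cite{Can70} and Helfrich \cite{Hel73}, a cell membrane at rest is modeled as a critical point of
\[
  \cH_{c_0}(f)\coloneqq\frac14\int_\Sigma(H-c_0)^2\dd\mu
\]
among surfaces of area $\cA(f)=A_0$ and volume $\cV(f)=V_0$. Throughout, we fix $c_0\in\R$ and $A_0,V_0>0$ with
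\[
  \sigma\coloneqq36\pi V_0^2/A_0^3\in(0,1).
\]
Let $A$ be the second fundamental form, $A^0$ its trace-free part, and $K$ the Gauss curvature. For $\lambda=(\lambda_1,\lambda_2)\in\R^2$, put
\begin{equation}\label{eq:G}
  \bW\coloneqq\Delta H+|A^0|^2H,\qquad
  G_\lambda\coloneqq\bW+2c_0K-\bigl(\lambda_1+\tfrac12c_0^2\bigr)H-\lambda_2 .
\end{equation}
We call $f$ a \emph{Willmore immersion} if $\bW=0$, and a \emph{constrained $\cH_{c_0}$-Helfrich immersion} if $G_\lambda=0$ for some $\lambda$. In this model, the level $8\pi$ is replaced by
\begin{equation}\label{eq:Omega}
  \Omega\coloneqq
  \begin{cases}
    4\pi+\sqrt{(4\pi)^2+\dfrac{|c_0|V_0}{2C_*^2A_0}}&\text{if }c_0<0,\\[2ex]
    \max\Bigl\{\bigl(\sqrt{8\pi}-\tfrac12c_0\sqrt{A_0}\bigr)_+^2,\ 8\pi-6c_0(4\pi^2V_0)^{1/3}\Bigr\}&\text{if }c_0\ge0.
  \end{cases}
\end{equation}
Here $C_*$ is the best constant in Scharrer's inequality \cite[Theorem~1.2]{Sch23}: for all $c\le0$ and all closed connected embedded surfaces, oriented by the inner normal,
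\begin{equation}\label{eq:Scharrer}
  \diam f(\Sigma)\le C_*\int_\Sigma|H-c|\dd\mu .
\end{equation}

\subsection{The gradient flow and main results}
If $H$ is not constant, there is exactly one $\lambda=\lambda(f)$ for which $G_\lambda$ is orthogonal to $1$ and $H$ in $L^2(\dd\mu)$. We write $G=G(f)\coloneqq G_{\lambda(f)}$. With $\nu$ the unit normal, the \emph{$(A_0,V_0,c_0)$-Helfrich flow} is the evolution
\begin{equation}\label{eq:flow}
  \partial_tf=-G(f)\,\nu .
\end{equation}
We give new proofs of the following theorems of Rupp, Scharrer, and Schlierf \cite[Theorems~1.1 and~1.2]{RSS24}.

\begin{theorem}\label{thm:main}
Let $f_0\colon\Sph^2\to\R^3$ be a smooth embedding with $\cA(f_0)=A_0$, $\cV(f_0)=V_0$, and
\begin{equation}\label{eq:threshold}
  \sqrt{\cH_{c_0}(f_0)}\le\min\Bigl\{\sqrt\Omega,\ \sqrt{\frac{4\pi}\sigma}-\frac{c_0}2\sqrt{A_0}\Bigr\}.
\end{equation}
Then the solution of \eqref{eq:flow} starting at $f_0$ exists and is embedded for all $t\ge0$. As $t\to\infty$, it converges smoothly, after orientation preserving reparametrization, to an embedded constrained $\cH_{c_0}$-Helfrich sphere.
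\end{theorem}

\begin{theorem}\label{thm:tori}
Theorem~\ref{thm:main} also holds if $f_0\colon\Tor^2\to\R^3$ is an embedded axisymmetric torus. The limit is then an embedded axisymmetric constrained $\cH_{c_0}$-Helfrich torus.
\end{theorem}

\subsection{Relation to previous works}
The proof in \cite{RSS24} extends that of \cite{Rup24} for the isoperimetric Willmore flow. It carries out every step of the Kuwert--Sch\"atzle scheme in the presence of the nonlocal multipliers. It also uses compactness and regularity theorems for varifolds, and a \L ojasiewicz--Simon inequality on submanifolds \cite{Rup20} together with a stability lemma in the manner of \cite{CFS09}. For the Willmore flow with boundary, Blatt and Schlierf \cite{BS26} recently replaced the localized energy estimates by maximal regularity in isothermal charts. Their argument still goes through a lifespan theorem, point removability, and Bryant's classification.

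We keep two computations from \cite{RSS24} and include their proofs: the linear system for the multipliers in Lemma~\ref{lem:lambda}, and the case distinction for $\Omega$ in Lemma~\ref{lem:LY}. The latter lemma is a smoothed form of the monotonicity formulas in \cite{Sim93,RS23}. Lemma~\ref{lem:CO} is an inequality of Chern--Osserman type \cite{CO67}.

The rigidity statement of Proposition~\ref{prop:rigid} is known in substance from \cite{KS04,Bry84}. Our proof uses the divergence form of the Willmore equation \cite{BFLPP02,Riv08}, and the map $\psi$ built from it is, up to normalization, a $1$-step B\"acklund transform in the sense of \cite{BFLPP02}. B\"acklund transforms have been used to classify compact Willmore surfaces \cite{BFLPP02,LP08}, and Lemma~\ref{lem:Liouville} is a noncompact relative of the simplest case of the quaternionic Pl\"ucker estimate \cite{FLPP01}. To our knowledge, their direct use on the blow-up limit is new, as is the estimate \eqref{eq:key} below.

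\subsection{New ingredients and strategy of the proofs}
We show that all embedded spheres with area $A_0$, volume $V_0$, and energy at most a fixed number strictly below the threshold satisfy
\begin{equation}\label{eq:key}
  \|A\|_{L^\infty}^2+|\lambda(f)|\le C\bigl(1+\|G(f)\|_{L^2}\bigr).
\end{equation}
This inequality does not involve time. Along the flow, $\|G\|_{L^2}^2$ is integrable in time, so the unlocalized energy estimates and Gronwall's lemma bound all derivatives of $A$ uniformly (Section~\ref{sec:global}). Convergence then follows by Simon's method, applied to the Lagrange function (Section~\ref{sec:conv}).

To prove \eqref{eq:key}, we rescale a sequence of counterexamples at points of maximal curvature (Section~\ref{sec:apriori}). The limit is a nonflat Willmore surface of genus zero, which we rule out in Section~\ref{sec:rigid}. First, Fenchel's theorem turns the Li--Yau bound into $\int|A^0|^2\dd\mu<8\pi$. Second, the Willmore equation produces a conformal map into $\R^4$ with Willmore energy at most $\frac12\int|A^0|^2\dd\mu<4\pi$. Such a map is constant, by the same identity that gives the Li--Yau inequality. Tori require only one additional observation (Section~\ref{sec:tori}).

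Apart from textbook material and the inequality \eqref{eq:Scharrer}, which enters the definition of $\Omega$, we quote three results: short time existence, Hamilton's interpolation inequalities, and the abstract \L ojasiewicz--Simon inequality. Each is stated where it is used.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Notation and the admissible class}
For an immersion $f$ of an oriented surface, $g$ is the induced metric, $A_{ij}=\langle\partial_{ij}f,\nu\rangle$, and $\|\cdot\|_p$ is the norm of $L^p(\dd\mu)$. We have
\begin{equation}\label{eq:Gauss}
  |A|^2=H^2-2K,\qquad \tfrac12|A^0|^2=\tfrac14H^2-K .
\end{equation}
If $\Sigma$ is closed, then $\cV(f)=-\frac13\int_\Sigma\langle f,\nu\rangle\dd\mu$. Thus, for an embedding with $\cV(f)=V_0$, the normal $\nu$ points into the enclosed region $E$, and $|E|=V_0$. We often identify an embedding with its image.

The $L^2$-gradients of $\cA$, $\cV$, and $2\cH_{c_0}+\lambda_1\cA+\lambda_2\cV$ are $-H\nu$, $-\nu$, and $G_\lambda\nu$. Hence \eqref{eq:flow} preserves area and volume, and
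\begin{equation}\label{eq:dissipation}
  2\frac{\dd}{\dd t}\cH_{c_0}(f)=-\|G\|_2^2 .
\end{equation}
Since $\sigma<1$, an embedding with area $A_0$ and volume $V_0$ is not a round sphere, so its mean curvature is not constant by Aleksandrov's theorem \cite{Ale62}. For every such smooth initial datum, \eqref{eq:flow} has a unique smooth solution on a maximal interval $[0,T)$, see \cite{KN06,NY12}.

If $G(f_0)=0$, this solution is constant and there is nothing to prove. Otherwise the energy drops at once, and we restart the flow at a small positive time up to which it is embedded. We may therefore assume that $h_0\coloneqq\cH_{c_0}(f_0)$ satisfies
\begin{equation}\label{eq:strict}
  h_0<\Omega\qquad\text{and}\qquad \sqrt{h_0}+\frac{c_0}2\sqrt{A_0}<\sqrt{\frac{4\pi}\sigma}=\frac{A_0^{3/2}}{3V_0}.
\end{equation}
We define
\[
  \cS\coloneqq\{f\colon\Sph^2\to\R^3\text{ smooth embedding}\mid\cA(f)=A_0,\ \cV(f)=V_0,\ \cH_{c_0}(f)\le h_0\}.
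\]
In statements about $\cS$, all constants depend only on $A_0,V_0,c_0,h_0$.

\subsection{Slicing by level curves}
Let $f\colon\Sigma\to\R^3$ be an immersion and $u$ a smooth function on $\Sigma$ with compact level sets. For a regular value $s$, let $\cT(s)$ be the total curvature of the space curve $f|_{\{u=s\}}$. By Fenchel's theorem, each component contributes at least $2\pi$ to $\cT(s)$. If $\tau$ is a unit tangent of the level curve, its normal curvature is $A(\tau,\tau)$, and its geodesic curvature has modulus $|\nabla^2u(\tau,\tau)|/|\nabla u|$. Sard's theorem and the coarea formula give, for every continuous $w\ge0$,
\begin{equation}\label{eq:slice}
  \int w(s)\cT(s)\dd s\le\int_{\{\nabla u\ne0\}}w(u)\bigl(|\nabla^2u(\tau,\tau)|+|A||\nabla u|\bigr)\dd\mu .
\end{equation}
This yields the following standard bounds, cf.\ \cite[Section~1]{Sim93} for the diameter.

\begin{lemma}\label{lem:basic}
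For $f\in\cS$ and every smooth tensor field $\phi$,
\[
  \|A\|_2+\diam f(\Sph^2)\le C,\qquad \|\phi\|_\infty\le C\bigl(\|\phi\|_2+\|\nabla\phi\|_2+\|\nabla^2\phi\|_2\bigr).
\]
\end{lemma}

\begin{proof}
We have $\|H\|_2\le2\sqrt{h_0}+|c_0|\sqrt{A_0}$, so $\|A\|_2\le C$ by \eqref{eq:Gauss} and Gauss--Bonnet. Since the surface is connected, \eqref{eq:slice} with $w=1$ gives
\[
  2\pi(\max u-\min u)\le\int\bigl(|\nabla^2u|+|A||\nabla u|\bigr)\dd\mu .
\]
Taking $u=\langle f,e\rangle$ with $|e|=1$, we get $\pi\diam f(\Sph^2)\le\|A\|_1\le C$. Taking $u=|\phi|^2$, we get
\[
  \pi\|\phi\|_\infty^2\le\pi A_0^{-1}\|\phi\|_2^2+\|\nabla\phi\|_2^2+\|\phi\|_2\|\nabla^2\phi\|_2+\|\phi\|_\infty\|A\|_2\|\nabla\phi\|_2 ,
\]
and Young's inequality finishes the proof.
\end{proof}

\subsection{The Li--Yau inequality at positive scales}
Let $F$ be an immersion of a surface into $\R^n$ with mean curvature vector $\vec H=\Delta F$. Let $r>0$ and $X\coloneqq F/(r^2+|F|^2)$. From $\Delta|F|^2=4+2\langle\vec H,F\rangle$ and $|\nabla|F|^2|^2=4|F|^2-4|F^\perp|^2$ we obtain
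\begin{equation}\label{eq:log}
  \Delta\log(r^2+|F|^2)=\frac{4r^2}{(r^2+|F|^2)^2}+4|X^\perp|^2+2\langle\vec H,X^\perp\rangle .
\end{equation}
We define
\[
  \Theta_r(F)\coloneqq\frac1\pi\int\frac{r^2}{(r^2+|F|^2)^2}\dd\mu=\Theta_1(F/r).
\]
A plane through the origin has $\Theta_r=1$. Each sheet of $F/r$ through the origin tends to such a plane as $r\to0$, and so
\begin{equation}\label{eq:mult}
  \liminf_{r\to0}\Theta_r(F)\ge\#F^{-1}(0).
\end{equation}
For an immersion $F=f$ into $\R^3$ and $c\in\R$, let
\[
  Q_{r,c}(f)\coloneqq4\pi\Theta_r(f)+\frac14\int\bigl(H-c+4\langle X,\nu\rangle\bigr)^2\dd\mu .
\]
Under scaling, $Q_{r,\rho c}(f/\rho)=Q_{\rho r,c}(f)$ for $\rho>0$.

\begin{lemma}\label{lem:LY}
There are $c\in\{0,c_0\}$ and $\delta,r_0>0$ such that $Q_{r,c}(f)\le8\pi-\delta$ for all $r\in(0,r_0]$ and all $f\in\cS$ whose image contains the origin.
\end{lemma}

\begin{proof}
The right hand side of \eqref{eq:log} has integral zero. Expanding the square in $Q_{r,c}$ and applying the divergence theorem to $X(x)=x/(r^2+|x|^2)$, we find
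\[
  Q_{r,c}(f)=\cH_c(f)-2c\int\langle X,\nu\rangle\dd\mu=\cH_c(f)+2c\int_E\Div X\dd x,\qquad \Div X=\frac{3r^2+|x|^2}{(r^2+|x|^2)^2}.
\]

If $c_0\ge0$ and $\Omega$ is the first entry of the maximum in \eqref{eq:Omega}, take $c=0$. Then, by \eqref{eq:strict},
\[
  \sqrt{Q_{r,0}(f)}=\sqrt{\cW(f)}\le\sqrt{h_0}+\tfrac12c_0\sqrt{A_0}<\sqrt{8\pi}.
\]

If $c_0\ge0$ and $\Omega$ is the second entry, take $c=c_0$. Since $\Div X$ decreases in $|x|$, its integral over $E$ is at most its integral over the ball $B_R(0)$ of volume $V_0$. The latter is
\[
  \frac{4\pi R^3}{r^2+R^2}\le4\pi R=(48\pi^2V_0)^{1/3}\le3(4\pi^2V_0)^{1/3}.
\]
Hence $Q_{r,c_0}(f)\le8\pi-(\Omega-h_0)$.

If $c_0<0$, take $c=c_0$. By \eqref{eq:Scharrer} and Cauchy--Schwarz, $|x|^2\le4C_*^2A_0\Omega$ on $E$. As $\Div X\ge(r^2+|x|^2)^{-1}$, we get
\[
  Q_{r,c_0}(f)\le h_0-\frac{2|c_0|V_0}{r^2+4C_*^2A_0\Omega}.
\]
By \eqref{eq:Omega}, we have $\Omega(\Omega-8\pi)=|c_0|V_0/(2C_*^2A_0)$. So the right hand side tends to $8\pi-(\Omega-h_0)$ as $r\to0$.
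\end{proof}

\begin{lemma}\label{lem:compact}\leavevmode
\begin{enumerate}[(i)]
\item An immersion which is a $C^1$-limit of elements of $\cS$ is an embedding.
\item Let $f_j\in\cS$ with $0\in f_j(\Sph^2)$, and let $r_j>0$ be a bounded sequence with $r_j\|A_{f_j}\|_\infty\le1$. Then a subsequence of $M_j\coloneqq r_j^{-1}f_j(\Sph^2)$ converges locally in Hausdorff distance to a properly embedded $C^1$-surface $M$. Near each point of $M$, for large $j$, the surfaces $M_j$ and $M$ are single graphs over a common disk, of functions $u_j$ and $u$ with $|D^2u_j|\le C$ and $u_j\to u$ in $C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f_j\to f$ in $C^1$ and $p\in\Sph^2$. Lemma~\ref{lem:LY}, applied to $f_j-f_j(p)$, gives $\Theta_r(f-f(p))\le2-\delta/4\pi$ for all $r\le r_0$. By \eqref{eq:mult}, $f$ is injective.

(ii) Since $|A|\le1$ on $M_j$, each $y\in M_j$ has a neighborhood $\Gamma(y)$ in $M_j$ which is the graph of a function with Hessian bounded by $2$ over a disk of universal radius in the tangent plane, cf.\ \cite{Lan85}. It contains the intrinsic disk $D_{2s}(y)$ for a universal $s>0$.

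Suppose that $y'\in M_j\setminus\Gamma(y)$ and $|y'-y|<\rho$. Then $D_s(y)$ and $D_s(y')$ are disjoint. After dilation about $y$ by the factor $\rho^{-1/2}$, each of them is $C^1$-close to a plane through $y$ on any fixed ball, uniformly as $\rho\to0$. Thus $\Theta_{\sqrt\rho}(M_j-y)\ge2-o(1)$, which contradicts Lemma~\ref{lem:LY} for small $\rho$.

So $M_j\cap B_\rho(y)\subset\Gamma(y)$ for some $\rho>0$ independent of $j$ and $y$. Now pass to a local Hausdorff limit and apply the Arzel\`a--Ascoli theorem to these graphs.
\end{proof}

\begin{remark}\label{rem:graph}
Suppose that $M$ in (ii) is smooth and that $U\subset M$ is open and relatively compact. Then, for large $j$, $M_j$ contains a normal graph over $U$, of a function that tends to zero in $C^1$. If $U$ is a compact component of $M$, this graph is all of $M_j$, since $M_j$ is connected.
\end{remark}

\section{Rigidity of Willmore surfaces of genus zero}\label{sec:rigid}

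We call a surface \emph{planar} if each of its relatively compact open subsets embeds smoothly into $\Sph^2$. In this section, $\Sigma$ is a connected oriented planar surface without boundary, compact or not, and $f\colon\Sigma\to\R^3$ is a smooth proper immersion with
\begin{equation}\label{eq:standing}
  \|A\|_\infty+\|A\|_2+\sup_{r>0}\Theta_r(f)<\infty .
\end{equation}

\subsection{A bound for the trace-free curvature}

\begin{lemma}\label{lem:CO}
We have $\displaystyle 4\pi+\frac12\int_\Sigma|A^0|^2\dd\mu\le\liminf_{r\to\infty}Q_{r,0}(f)$.
\end{lemma}

\begin{proof}
We slice by $u=|f|$, which is smooth where it is positive. Fix $p\in\Sigma$. For a regular value $s>|f(p)|$, let $\Sigma_s$ be the component of $\{|f|\le s\}$ that contains $p$. It is compact and planar, so its Euler characteristic is $2-k$, where $k\ge0$ is the number of its boundary curves. By Gauss--Bonnet and Fenchel's theorem,
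\[
  4\pi-\int_{\Sigma_s}K\dd\mu=2\pi k+\int_{\partial\Sigma_s}\kappa_g\le2\cT(s).
\]
The sets $\Sigma_s$ exhaust $\Sigma$, so the left hand side tends to $4\pi-\int_\Sigma K\dd\mu$ as $s\to\infty$. We average against the probability densities
\[
  w_r(s)\coloneqq\frac{2r^2s}{(r^2+s^2)^2}\le\frac r{r^2+s^2},\qquad s>0,
\]
which tend to zero uniformly as $r\to\infty$. Since $|\nabla u|\le1$ and $\nabla^2u(\tau,\tau)=(1+\langle f,\nu\rangle A(\tau,\tau))/|f|$, inequality \eqref{eq:slice} gives
\[
  \int_0^\infty w_r(s)\cT(s)\dd s\le2\pi\Theta_r(f)+2\int_\Sigma w_r(|f|)\,|A|\dd\mu .
\]
We have $\|w_r(|f|)\|_2^2\le\pi\Theta_r(f)\le C$. Hence $w_r(|f|)\rightharpoonup0$ in $L^2$, and the last integral tends to zero. It follows that
\[
  4\pi-\int_\Sigma K\dd\mu\le4\pi\liminf_{r\to\infty}\Theta_r(f).
\]
Since $|X|\le1/(2r)$, Fatou's lemma shows that the second summand of $Q_{r,0}(f)$ has lower limit at least $\frac14\int_\Sigma H^2\dd\mu$. Add the two bounds and use \eqref{eq:Gauss}.
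\end{proof}

\subsection{A Liouville theorem}
Let $\eta_R\coloneqq\chi(|f|/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty)$. These functions have compact support. Moreover, $\|\dd\eta_R\|_2\le C$, because $\mu(\{|f|\le R\})\le4\pi R^2\Theta_R(f)$ for all $R$. As $\dd\eta_R$ vanishes on $\{|f|\le R\}$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cutoff}
  \lim_{R\to\infty}\int_\Sigma|Z|\,|\dd\eta_R|\dd\mu=0\qquad\text{for all }Z\in L^2(\dd\mu).
\end{equation}

We identify $\R^3$ with the imaginary part of the quaternions $\mathbb H=\R^4$, so that $ab=a\times b-\langle a,b\rangle$ for $a,b\in\R^3$. We compute at a point in a positive orthonormal frame $e_1,e_2$ which is principal and has vanishing covariant derivative at that point. We identify $e_i$ with $\dd f(e_i)$ and write $\psi_i\coloneqq\dd\psi(e_i)$ for any map $\psi$. Then
\[
  \nu^2=-1,\qquad \nu e_1=e_2=-e_1\nu,\qquad \nu e_2=-e_1,\qquad \nu_i=-\kappa_ie_i .
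\]

\begin{lemma}\label{lem:Liouville}
Suppose that $\int_\Sigma|A^0|^2\dd\mu<8\pi$. Let $\psi\colon\Sigma\to\mathbb H$ be smooth with $\dd\psi\in L^2(\dd\mu)$ and
\begin{equation}\label{eq:CR}
  \psi_2=-\nu\psi_1 .
\end{equation}
Then $\psi$ is constant.
\end{lemma}

\begin{proof}
Equation \eqref{eq:CR} is equivalent to $\psi_1=\nu\psi_2$, and it is invariant under rotations of the frame. Differentiating it gives
\[
  \Delta\psi=(\nu\psi_2)_1-(\nu\psi_1)_2=\nu_1\psi_2-\nu_2\psi_1=(\kappa_1e_1\nu+\kappa_2e_2)\psi_1=(\kappa_2-\kappa_1)e_2\psi_1 .
\]
In particular, $|\Delta\psi|^2=2|A^0|^2|\psi_1|^2$.

Suppose that $U\coloneqq\{\dd\psi\ne0\}$ is not empty. After adding a constant, we have $0\in\psi(U)$. By \eqref{eq:CR}, $\psi_1$ and $\psi_2$ are orthogonal and of equal length. So $\psi|_U$ is an immersion with induced metric $|\psi_1|^2g$ and mean curvature vector $\vec H=\Delta\psi/|\psi_1|^2$. The last two terms in \eqref{eq:log} add up to at least $-\frac14|\vec H|^2$. We apply \eqref{eq:log} to $\psi|_U$ and multiply by $|\psi_1|^2$. In terms of the metric $g$, this reads
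\[
  \Delta\log(r^2+|\psi|^2)\ge\frac{4r^2|\psi_1|^2}{(r^2+|\psi|^2)^2}-\frac12|A^0|^2 .
\]
The inequality also holds outside $U$, where $\dd\psi$ and $\Delta\psi$ vanish. Integrate it against $\eta_R$ and let $R\to\infty$. Since $|\dd\log(r^2+|\psi|^2)|\le|\dd\psi|/r$, the left hand side tends to zero by \eqref{eq:cutoff}. Therefore
\[
  4\pi\Theta_r(\psi|_U)\le\frac12\int_\Sigma|A^0|^2\dd\mu<4\pi\qquad\text{for all }r>0,
\]
which contradicts \eqref{eq:mult}.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $f$ is a Willmore immersion and $\int_\Sigma|A^0|^2\dd\mu<8\pi$, then $A^0\equiv0$.
\end{proposition}

\begin{proof}
Consider the $\R^3$-valued $1$-form $\omega\coloneqq\nu\dd H+H\dd f\circ A^0$. With $\beta\coloneqq\frac12(\kappa_1-\kappa_2)$, we have
\[
  \omega(e_1)=H_1\nu+\beta He_1,\qquad \omega(e_2)=H_2\nu-\beta He_2 .
\]
The Codazzi equation $\Div A^0=\frac12\nabla H$ gives
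\[
  \Div\omega=(\Delta H+|A^0|^2H)\nu+\dd f\bigl(-A\nabla H+A^0\nabla H+\tfrac12H\nabla H\bigr)=0 .
\]
So the form $*\omega$, defined by $*\omega(e_1)=-\omega(e_2)$ and $*\omega(e_2)=\omega(e_1)$, is closed. Testing the Willmore equation with $\eta_R^2H$, we get
\[
  \int_\Sigma\eta_R^2|\dd H|^2\dd\mu\le2\int_\Sigma|A^0|^2H^2\dd\mu+4\int_\Sigma H^2|\dd\eta_R|^2\dd\mu\le C
\]
by \eqref{eq:standing}. Hence $\omega\in L^2(\dd\mu)$.

Every smooth simple closed curve $\gamma$ separates $\Sigma$. Otherwise a second closed curve would cross it exactly once, which is impossible in $\Sph^2$. Thus $\gamma$ bounds an open set $D$, and by Stokes' theorem and \eqref{eq:cutoff},
\[
  \int_\gamma*\omega=\lim_{R\to\infty}\int_D\dd\eta_R\wedge*\omega=0 .
\]
Such curves generate the first homology, so $*\omega=\dd L$ for some $L\colon\Sigma\to\R^3$.

Let $\psi\coloneqq L-H\colon\Sigma\to\mathbb H$, with real part $-H$. Then $\dd\psi\in L^2(\dd\mu)$ and
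\[
  \psi_1=-H_1-H_2\nu+\beta He_2,\qquad \psi_2=-H_2+H_1\nu+\beta He_1=-\nu\psi_1 .
\]
By Lemma~\ref{lem:Liouville}, $\psi$ is constant. So $H$ is constant and $HA^0=0$. If $H\ne0$, we are done. If $H=0$, then $\nu_2=\kappa_1e_2=-\nu\nu_1$. Lemma~\ref{lem:Liouville} now applies to $\psi=\nu$ and gives $A\equiv0$.
\end{proof}

\begin{remark}
The catenoid shows that the constant $8\pi$ is sharp. For $\Sigma=\Sph^2$ we have $\int|A^0|^2\dd\mu=2\cW(f)-8\pi$, so the proposition includes the fact that Willmore spheres with $\cW<8\pi$ are round.
\end{remark}

\section{A priori control of the curvature and the Lagrange multipliers}\label{sec:apriori}

\begin{proposition}\label{prop:curv}
Every $f\in\cS$ satisfies $\|A\|_\infty^2\le C(1+\|\bW\|_2)$.
\end{proposition}

\begin{proof}
Otherwise there are $f_j\in\cS$ such that $r_j\coloneqq\|A_{f_j}\|_\infty^{-1}$ satisfies $r_j^2(1+\|\bW(f_j)\|_2)\to0$. After translations, the surfaces $M_j\coloneqq r_j^{-1}f_j(\Sph^2)$ contain the origin and satisfy
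\[
  |A_j|\le|A_j|(0)=1,\qquad \|\bW(M_j)\|_2=r_j^2\|\bW(f_j)\|_2\to0 .
\]
Let $M$ be a limit as in Lemma~\ref{lem:compact}(ii), with local graph functions $u_j\to u$. In graph coordinates, for the upward normal,
\[
  \Delta_{g_j}H_j=\bW(M_j)-|A_j^0|^2H_j,\qquad g_j^{ik}\partial_{ik}u_j=\sqrt{1+|Du_j|^2}\,H_j .
\]
We read these as linear elliptic equations for $H_j$ and $u_j$. Their leading coefficients are uniformly Lipschitz and the other coefficients are uniformly bounded. By interior $L^2$-estimates, $H_j$ is bounded in $W^{2,2}_{\mathrm{loc}}\subset C^{0,1/2}_{\mathrm{loc}}$. By Schauder estimates, $u_j$ is then bounded in $C^{2,1/2}_{\mathrm{loc}}$, see \cite[Theorems~9.11 and~6.2]{GT01}. So, locally, $u_j\to u$ in $C^2$ and $H_j\rightharpoonup H$ in $W^{2,2}$, and the limit solves $\Delta H=-|A^0|^2H$. Applying Schauder theory to the two equations in turn shows that $u$ is smooth.

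Thus the component $\hat M$ of $M$ through the origin is a smooth properly embedded Willmore surface with $|A|\le|A|(0)=1$. It is planar by Remark~\ref{rem:graph}, and hence orientable. Fatou's lemma and Lemmas~\ref{lem:basic} and~\ref{lem:LY} give $\int_{\hat M}|A|^2\dd\mu\le C$ and, since $r_j\to0$,
\[
  Q_{r,0}(\hat M)\le\liminf_{j\to\infty}Q_{r,r_jc}(M_j)=\liminf_{j\to\infty}Q_{r_jr,c}(f_j)\le8\pi-\delta\qquad\text{for all }r>0 .
\]
In particular, \eqref{eq:standing} holds. Lemma~\ref{lem:CO} gives $\int_{\hat M}|A^0|^2\dd\mu\le8\pi-2\delta$, so $\hat M$ is totally umbilic by Proposition~\ref{prop:rigid}. As $|A|(0)=1$, it is a round sphere. By Remark~\ref{rem:graph}, the areas of $M_j$ are then bounded. But they equal $A_0/r_j^2\to\infty$.
\end{proof}

The next argument is taken from \cite[Lemma~4.1]{RSS24}. It is the only place where the second condition in \eqref{eq:strict} is used.

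\begin{lemma}\label{lem:lambda}
Every $f\in\cS$ satisfies $|\lambda(f)|\le C(1+\|G\|_2+\|A\|_\infty)$.
\end{lemma}

\begin{proof}
Translate $f$ so that its image contains the origin, and let $\lambda=\lambda(f)$. We differentiate $(2\cH_{c_0}+\lambda_1\cA+\lambda_2\cV)(\rho f)$ at $\rho=1$, and we write out $\int G\dd\mu=0$. This gives
\begin{align*}
  2A_0\lambda_1+3V_0\lambda_2&=\int G\langle f,\nu\rangle\dd\mu+c_0\int(H-c_0)\dd\mu,\\
  \Bigl(\int H\dd\mu\Bigr)\lambda_1+A_0\lambda_2&=\int\bigl(|A^0|^2H+2c_0K-\tfrac12c_0^2H\bigr)\dd\mu .
\end{align*}
By Lemma~\ref{lem:basic}, the coefficients on the left are bounded, and the right hand sides have modulus at most $C(1+\|G\|_2+\|A\|_\infty)$. Since $\int H\dd\mu\le2\sqrt{A_0h_0}+c_0A_0$, the determinant satisfies
\[
  2A_0^2-3V_0\int H\dd\mu\ge6V_0\sqrt{A_0}\Bigl(\frac{A_0^{3/2}}{3V_0}-\sqrt{h_0}-\frac{c_0}2\sqrt{A_0}\Bigr).
\]
This is a positive constant by \eqref{eq:strict}, and Cramer's rule gives the claim.
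\end{proof}

\begin{corollary}\label{cor:key}
The estimate \eqref{eq:key} holds for all $f\in\cS$.
\end{corollary}

\begin{proof}
We have $\|K\|_2\le\|A\|_\infty\|A\|_2$. So \eqref{eq:G} and Lemmas~\ref{lem:basic} and~\ref{lem:lambda} give $\|\bW\|_2\le C(1+\|G\|_2+\|A\|_\infty)$. By Proposition~\ref{prop:curv}, $\|A\|_\infty^2+|\lambda|$ obeys the same bound. The term $\|A\|_\infty$ is absorbed by Young's inequality.
\end{proof}

\section{Global existence}\label{sec:global}

As in \cite{KS02}, the symbol $*$ now stands for a contraction with universal coefficients, and $P_l^k$ for a sum of terms $\nabla^{i_1}A*\dots*\nabla^{i_l}A$ with $i_1+\dots+i_l=k$. Hamilton's inequalities \cite[Corollaries~12.6 and~12.7]{Ham82} state that on a closed surface, for $0\le i\le k$ and $k\ge1$,
\begin{equation}\label{eq:Hamilton}
  \|\nabla^iA\|_{2k/i}\le C\|A\|_\infty^{1-i/k}\|\nabla^kA\|_2^{i/k},\qquad
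  \|\nabla^iA\|_2\le C\|A\|_2^{1-i/k}\|\nabla^kA\|_2^{i/k},
\end{equation}
where $C=C(k)$ does not depend on the metric. The first of them and H\"older's inequality give
\begin{equation}\label{eq:P}
  \|P_l^k\|_2\le C\|A\|_\infty^{l-1}\|\nabla^kA\|_2 .
\end{equation}
From now on, constants may also depend on $f_0$ and on the order of differentiation.

\begin{proposition}\label{prop:global}
The maximal solution of \eqref{eq:flow} starting at $f_0\in\cS$ exists for all $t\ge0$, stays in $\cS$, and satisfies $\sup_{t\ge0}\|\nabla^mA\|_\infty<\infty$ for all $m\in\N_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:dissipation}, $f(t)\in\cS$ whenever $f(t)$ is an embedding. The set of such times is open in $[0,T)$, and it is closed by Lemma~\ref{lem:compact}(i). So $f(t)\in\cS$ for all $t<T$. Corollary~\ref{cor:key} and \eqref{eq:dissipation} give
\begin{equation}\label{eq:Lambda}
  \Lambda\coloneqq1+\|A\|_\infty^2+|\lambda|\le C(1+\|G\|_2),\qquad \int_0^T\|G\|_2^2\dd t\le2h_0 .
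\end{equation}

With $a\coloneqq\lambda_1+\frac12c_0^2$, the normal speed is
\[
  \xi=-G=-\Delta H+P_3^0+c_0P_2^0+aP_1^0+\lambda_2 .
\]
We have $\partial_tg=-2\xi A$ and $\partial_tA=\nabla^2\xi+\xi A*A$, and the time derivative of the connection is linear in $\nabla(\xi A)$. By induction on $m$,
\[
  \partial_t\nabla^mA=\nabla^{m+2}\xi+\sum_{i+j+k=m}\nabla^i\xi*\nabla^jA*\nabla^kA .
\]
By the equations of Codazzi and Gauss, $\nabla^{m+4}A$ is totally symmetric up to terms $P_3^{m+2}$. Hence $\nabla^{m+2}\Delta H=\nabla^p\nabla^q\nabla_q\nabla_p\nabla^mA+P_3^{m+2}$. Let $y_m\coloneqq\|\nabla^mA\|_2^2$. The variation of the metric contributes terms $\int\xi A*\nabla^mA*\nabla^mA\dd\mu$ to $y_m'$, which are of the same type as those coming from the sum above. Two integrations by parts therefore give
\[
  y_m'+2y_{m+2}=\int\bigl(P_3^{m+2}+c_0P_2^{m+2}+aP_1^{m+2}+P_5^m+c_0P_4^m+aP_3^m+\lambda_2P_2^m\bigr)*\nabla^mA\dd\mu .
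\]
By \eqref{eq:P}, the right hand side is at most
\[
  C\Lambda\sqrt{y_{m+2}\,y_m}+C\Lambda^2y_m\le y_{m+2}+C\Lambda^2y_m .
\]
Thus $y_m'+y_{m+2}\le C_1(1+\|G\|_2^2)y_m$ by \eqref{eq:Lambda}. Since $y_0\le C$, the second inequality in \eqref{eq:Hamilton} gives $(C_1+1)y_m\le y_{m+2}+C_2$. Together,
\[
  y_m'\le\bigl(C_1\|G\|_2^2-1\bigr)y_m+C_2 .
\]
Gronwall's lemma and \eqref{eq:Lambda} yield $y_m\le e^{2C_1h_0}(y_m(0)+C_2)$ on $[0,T)$. By Lemma~\ref{lem:basic}, each $\|\nabla^mA\|_\infty$ is bounded on $[0,T)$.

Since $G$ is an orthogonal projection of $G_{(0,0)}$, we get $\|G\|_2\le C$, and then $|\lambda|\le C$ by \eqref{eq:Lambda}. So all $\nabla^m\xi$ are bounded too. Suppose that $T<\infty$. We conclude in the usual way, cf.\ \cite[pp.~330--332]{KS02}. Integrating the evolution of $g$ and of its connection shows that the metrics $g(t)$ are uniformly equivalent, and that all spatial derivatives of $f$ and $\partial_tf$ are bounded in fixed charts. So $f(t)$ converges smoothly to an immersion as $t\nearrow T$. This immersion lies in $\cS$ by Lemma~\ref{lem:compact}(i). Hence the flow continues past $T$, a contradiction.
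\end{proof}

\section{Convergence for spheres}\label{sec:conv}

We use the abstract \L ojasiewicz--Simon inequality \cite[Corollary~3.11]{Chi03} in the form given in \cite[Theorem~1.2]{Rup20}. Let $V\hookrightarrow Z$ be a dense embedding of Banach spaces, and let $\cL$ be an analytic function near a critical point $\bar v\in V$. Suppose that $\cL'$ is analytic with values in $Z^*$, and that $\cL''(\bar v)\colon V\to Z^*$ is Fredholm of index zero. Then there are $C>0$ and $\theta\in(0,\frac12]$ such that
\begin{equation}\label{eq:LS}
  |\cL(v)-\cL(\bar v)|^{1-\theta}\le C\|\cL'(v)\|_{Z^*}\qquad\text{for all $v$ near $\bar v$ in $V$.}
\end{equation}
Constrained inequalities like the next one appear in \cite{Len18,Rup20,RSS24}. We obtain it directly from \eqref{eq:LS} by treating the multipliers as additional variables.

\begin{lemma}\label{lem:LS}
Let $f_*\in\cS$ with $G(f_*)=0$, and write $f^u\coloneqq f_*+u\nu_*$. There are $\varepsilon,C>0$ and $\theta\in(0,\frac12]$ such that
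\[
  |\cH_{c_0}(f^u)-\cH_{c_0}(f_*)|^{1-\theta}\le C\|G(f^u)\|_2\qquad\text{whenever }\|u\|_{C^4}\le\varepsilon\text{ and }f^u\in\cS .
\]
\end{lemma}

\begin{proof}
Let $V\coloneqq W^{4,2}\times\R^2$ and $Z\coloneqq L^2(\dd\mu_*)\times\R^2\cong Z^*$. Near $\bar v\coloneqq(0,\lambda(f_*))$, define
\[
  \cL(u,\lambda)\coloneqq2\cH_{c_0}(f^u)+\lambda_1\bigl(\cA(f^u)-A_0\bigr)+\lambda_2\bigl(\cV(f^u)-V_0\bigr).
\]
Then
\[
  \cL'(u,\lambda)=\Bigl(G_\lambda(f^u)\,\langle\nu^u,\nu_*\rangle\frac{\dd\mu^u}{\dd\mu_*},\ \cA(f^u)-A_0,\ \cV(f^u)-V_0\Bigr),
\]
so $\bar v$ is critical. Recall that $W^{4,2}\subset C^2$. The metric, normal, and second fundamental form of $f^u$ are built from $u,\nabla u,\nabla^2u$ by sums, products, and reciprocals and square roots of positive functions. These operations are analytic on $C^0$. The first component of $\cL'$ is affine in $(\nabla^3u,\nabla^4u,\lambda)$ with coefficients of this kind. Hence $\cL$ and $\cL'$ are analytic.

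The linearization of $H$ is $\Delta+|A|^2$. So $\cL''(\bar v)$ differs from the isomorphism $(u,\lambda)\mapsto(\Delta^2u+u,\lambda)$ by terms of order at most three and terms of finite rank. These are compact, so $\cL''(\bar v)$ is Fredholm of index zero.

Since $\lambda(f^u)$ depends continuously on $u\in C^4$, we may apply \eqref{eq:LS} at $v=(u,\lambda(f^u))$. For $f^u\in\cS$, the last two components of $\cL'(v)$ vanish and $\cL(v)=2\cH_{c_0}(f^u)$. This is the claim.
\end{proof}

The remaining step is Simon's argument \cite{Sim83}. As in \cite{MP21}, the uniform bounds allow us to use interpolation in place of parabolic estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \eqref{eq:strict}. By Proposition~\ref{prop:global}, only the convergence remains to be shown. By \eqref{eq:dissipation}, there are $t_j\to\infty$ with $\|G(f(t_j))\|_2\to0$. Choose $x_j\in f(t_j,\Sph^2)$ and apply Lemma~\ref{lem:compact}(ii) to $f(t_j)-x_j$, with $r_j$ constant. The diameters and all $\nabla^mA$ are bounded. So a subsequence of the surfaces $f(t_j,\Sph^2)-x_j$ converges smoothly to a closed embedded surface, over which they are normal graphs by Remark~\ref{rem:graph}. The limit is thus parametrized by some $f_*\in\cS$. It satisfies $G(f_*)=0$, and
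\[
  h(t)\coloneqq\cH_{c_0}(f(t))-\cH_{c_0}(f_*)\searrow0 .
\]
If $h$ vanishes at a finite time, the flow is constant from then on. So assume that $h>0$.

Decrease $\varepsilon$ in Lemma~\ref{lem:LS} so that all $f^u$ with $\|u\|_{C^4}\le\varepsilon$ are embeddings into a fixed tubular neighborhood of $f_*$, with positive volume, $\langle\nu^u,\nu_*\rangle\ge\frac12$, and metrics comparable to $g_*$. For large $j$, let $I_j=[t_j,T_j)$ be the maximal interval on which
\[
  f(t,\Sph^2)-x_j=f^{u(t)}(\Sph^2)\qquad\text{with }\|u(t)\|_{C^4}<\varepsilon .
\]
Here $u=u_j$ is smooth on $I_j\times\Sph^2$, and $u_j(t_j)\to0$ smoothly. Comparing normal speeds gives $\langle\nu^u,\nu_*\rangle\,\partial_tu=-G(f^u)$. Moreover, $\nabla^mA_{f^u}$ equals $\langle\nu^u,\nu_*\rangle\nabla_*^{m+2}u$ plus a smooth function of the point and of $u,\dots,\nabla_*^{m+1}u$. By induction, Proposition~\ref{prop:global} therefore gives
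\begin{equation}\label{eq:um}
  \|u(t)\|_{C^m}\le C_m\qquad\text{for all $t\in I_j$ and $m\in\N$,}
\end{equation}
with $C_m$ independent of $j$. On $I_j$, \eqref{eq:dissipation} and Lemma~\ref{lem:LS} imply
\[
  -\frac{\dd}{\dd t}h^\theta=\frac\theta2h^{\theta-1}\|G\|_2^2\ge\frac1C\|G\|_2\ge\frac1{C'}\|\partial_tu\|_{L^2(\dd\mu_*)} .
\]
Hence
\begin{equation}\label{eq:length}
  \int_{I_j}\|\partial_tu\|_{L^2(\dd\mu_*)}\dd t\le C'h(t_j)^\theta .
\end{equation}
It follows that $\sup_{I_j}\|u\|_{L^2}\to0$ as $j\to\infty$. Interpolating with \eqref{eq:um}, we can fix $j$ such that $\|u\|_{C^4}\le\varepsilon/2$ on $I_j$. If $T_j$ were finite, the graph representation would extend to $T_j$ and beyond. So $T_j=\infty$.

By \eqref{eq:length}, $u(t)$ converges in $L^2$ to some $u_\infty$ as $t\to\infty$, and by \eqref{eq:um} it converges smoothly. The diffeomorphisms $\Phi(t)\coloneqq f(t)^{-1}\circ(x_j+f^{u(t)})$ preserve orientation, since both embeddings induce the inner normal. We conclude that $f(t)\circ\Phi(t)$ converges smoothly to the embedding $f_\infty\coloneqq x_j+f^{u_\infty}$. Finally, $\|G(f_\infty)\|_2=\lim_{i\to\infty}\|G(f(t_i))\|_2=0$.
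\end{proof}

\section{Convergence for axisymmetric tori}\label{sec:tori}

An axisymmetric torus is a map
\begin{equation}\label{eq:axi}
  f(s,\varphi)=\bigl(\gamma_1(s),\gamma_2(s)\cos\varphi,\gamma_2(s)\sin\varphi\bigr),\qquad (s,\varphi)\in\Tor^2=\Sph^1\times\Sph^1,
\end{equation}
where $\gamma$ is a closed regular curve in $\R\times(0,\infty)$. Conversely, suppose that the image of an embedding of $\Tor^2$ is invariant under rotations about the first axis. A point of the image on the axis would be an isolated zero of index $1$ of the rotation field, so there is none by the Poincar\'e--Hopf theorem. The embedding thus has the form \eqref{eq:axi} after a reparametrization. By choosing the direction of $\gamma$, we can make this reparametrization orientation preserving.

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
In the definition of $\cS$, replace embeddings of $\Sph^2$ by embeddings of $\Tor^2$ whose image is invariant under rotations about some line parallel to the first axis. By uniqueness, the flow keeps the rotational symmetry of $f_0$. The symmetry passes to the limits $f_*$ and $f_\infty$, and the axis of $f_\infty$ is that of $f_0$.

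Apart from the value of the Gauss--Bonnet constant in Lemma~\ref{lem:basic}, the genus was used only to see that $\hat M$ is planar in the proof of Proposition~\ref{prop:curv}. To check this for tori, let $f\in\cS$, and let $d\le C$ be its diameter. If $B_\rho(0)$ meets every parallel circle of $f$, then the enclosed region lies in a box with sides $2\rho,d,d$, and so $V_0\le2\rho d^2$. Hence there is $\rho>0$, independent of $f$, such that $f(\Tor^2)\cap B_\rho(0)$ misses some parallel circle and thus lies in an annulus. Therefore $M_j\cap B_{\rho/r_j}(0)$ is planar. Since $r_j\to0$, Remark~\ref{rem:graph} shows that $\hat M$ is planar. The rest of the proof is unchanged.
\end{proof}

\end{document}
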